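# Coming down from infinity by row and column sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Foucart's criterion for a coalescent with multiple collisions and immigration to come down from infinity. Schweinsberg's criterion for Λ-coalescents is a special case, and is proved rather than used. Let $Q(n,k)$ be the rate at which the number of blocks falls from $n$ to below $k$. The criterion concerns the row sums of $Q$. After a finite-rate family of mergers is set aside, each column sum is at most twice the corresponding row sum. Necessity then follows by exchanging two summations. We also give a short proof of Foucart's classification of distinguished exchangeable coalescents.

## 1. The theorem and earlier proofs

Let $M=(\Lambda_0,\Lambda_1)$ be a pair of finite measures on $[0,1]$. The *$M$-coalescent* $\Pi$ of Foucart [5] takes values in the partitions of $\mathbb Z_+=\{0,1,\dots\}$ and starts from singletons. Its restriction to each set $\{0,\dots,n\}$ is a Markov chain. When this chain has $b$ blocks not containing $0$, any given $k$ of them

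- merge with each other at rate $\lambda_{b,k}=\int x^{k-2}(1-x)^{b-k}\Lambda_1(dx)$, for $k\ge2$;
- merge with the block of $0$ at rate $\int x^{k-1}(1-x)^{b-k}\Lambda_0(dx)$, for $k\ge1$.

Let $N(t)$ be the number of blocks of $\Pi(t)$ not containing $0$. Put
$$
\phi_1(n)=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k},
\qquad
\theta=(\Lambda_0+\Lambda_1)(\{1\}).
$$
We use the conventions $0^0=1$ and $1/0=\infty$.

**Theorem 1.** *For every $M$ and every $t>0$,*
$$
\mathbb P(N(t)=\infty)=
\begin{cases}
0&\text{if }\ \sum_{n\ge2}1/\phi_1(n)<\infty,\\[2pt]
e^{-\theta t}&\text{if }\ \sum_{n\ge2}1/\phi_1(n)=\infty.
\end{cases}
$$

Since $N$ is nonincreasing, this gives the law of $T=\inf\{t:N(t)<\infty\}$. If the series converges, then $T=0$ almost surely. Otherwise $T$ is exponential with rate $\theta$, and is infinite when $\theta=0$. Thus the coalescent comes down from infinity if and only if
$$
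\theta>0\quad\text{or}\quad\sum_{n\ge2}1/\phi_1(n)<\infty .
$$
This is the full statement of [5, §§4.3 and 6]. Atoms at $0$ and at $1$ are allowed in both measures.

### Earlier proofs

For $\Lambda_0=0$ and $\theta=0$, Pitman [10] proved that either $T=0$ almost surely or $T=\infty$ almost surely. Schweinsberg [11] found the criterion deciding between these cases, and Foucart [5] extended it to general $M$.

Sufficiency has a short standard proof by a Lyapunov function; see [4, Proposition 4.9]. The work lies in necessity, where the known routes are as follows.

- Schweinsberg [11] studies the mean absorption time and uses the Kochen–Stone lemma.
- Foucart [5] uses the zero–one law and a binomial large-deviation bound to control the first jump that halves the number of blocks. He then stops an exponential supermartingale at that time. Its construction uses a comparison of $\phi_1$ with a Laplace exponent and a doubling inequality for that exponent.
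- Berestycki, Berestycki and Limic [2] estimate the drift and variance of $\log N$ and compare $N$ with the solution of a differential equation. Limic [9, §2.5] explains how this yields the criterion. A coupling with continuous-state branching processes is developed in [3]. These methods also give the speed of coming down, which we do not address.

Criteria for simultaneous multiple collisions appear in [8, 12].

### What is new

The criterion is known. The contribution is the proof of necessity, which consists of the column bound (4) and the summation (6) below. It uses the mean of a geometric random variable and the backward equation of a finite Markov chain. It needs no zero–one law, optional stopping, large-deviation or variance estimate, Laplace exponent, doubling inequality or auxiliary process. Pitman's dichotomy comes out as a consequence.

The argument was suggested by the duality between the block count and the *fixation line*, due to Hénard [7] and extended by Gaiser and Möhle [6]. In their language, our column sums are the mean drift of the fixation line. They relate staying infinite to non-explosion of that process, and refer to [11] for the criterion. We use none of their results.

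Sections 2 and 3 contain the entire proof of Theorem 1. Section 4, which is not needed for it, treats the other main result of [5], the classification theorem.

## 2. Rows and columns

We first restate the jump rates in the usual coin-tossing form. For $x\in(0,1]$, mark each positive integer independently with probability $x$. Let $P_{1,x}$ be the law of the partition of $\mathbb Z_+$ in which the marked integers form one block and all other integers are singletons. Define $P_{0,x}$ in the same way, with $0$ added to the marked block.

Let $K(i,j)$ be the partition whose only non-singleton block is $\{i,j\}$. Put
$$
\kappa_0=\sum_{j\ge1}\delta_{K(0,j)},\qquad
\kappa_1=\sum_{1\le i<j}\delta_{K(i,j)},
$$
and
$$
\mu=\Lambda_0(\{0\})\kappa_0+\Lambda_1(\{0\})\kappa_1
+\int_{(0,1]}P_{0,x}\frac{\Lambda_0(dx)}x
+\int_{(0,1]}P_{1,x}\frac{\Lambda_1(dx)}{x^2}. \tag{1}
$$
Number the blocks of a partition $0,1,2,\dots$ in order of their least elements. The rates of Section 1 say that, at rate $\mu(d\gamma)$, blocks whose numbers lie in a common block of $\gamma$ merge.

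Let $R_n(\gamma)$ be the number of blocks of $\gamma$ that meet $\{1,\dots,n\}$ and do not contain $0$. Then $D_n=n-R_n$ counts the integers in $\{1,\dots,n\}$ that share a block with a smaller element of $\mathbb Z_+$. Both $R_n$ and $D_n$ are nondecreasing in $n$.

The process $N_n(t)=R_n(\Pi(t))$ is a finite Markov chain started at $n$, which jumps from $b$ to $R_b(\gamma)$ at rate $\mu(d\gamma)$. Also $N_n(t)\uparrow N(t)$ as $n\to\infty$. Define
$$
Q(n,k)=\mu(R_n<k),\qquad 1\le k\le n.
$$
Telescoping $f(R_n)-f(n)$ shows that the common generator of these chains is
$$
Lf(n)=\sum_{k=1}^nQ(n,k)\bigl(f(k-1)-f(k)\bigr). \tag{2}
$$

**Row sums.** By (1),
$$
\phi(n):=\sum_{k=1}^nQ(n,k)=\int D_n\,d\mu=n\Lambda_0([0,1])+\phi_1(n). \tag{3}
$$
In particular $\phi$ is nondecreasing. Counting only those of $2,\dots,n$ that merge with $1$ gives $\phi_1(n)\ge(n-1)\Lambda_1([0,1])$.

Theorem 1 is trivial for $M=(0,0)$. We exclude that case, so $\phi(n)>0$ for $n\ge2$. The series $\sum_{n\ge2}1/\phi(n)$ and $\sum_{n\ge2}1/\phi_1(n)$ converge or diverge together: if $\Lambda_1\ne0$ then $\phi/\phi_1$ lies between $1$ and a constant, and if $\Lambda_1=0$ both diverge. We therefore work with $\phi$.

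**Column sums.** Write $\mu=\mu'+\mu''$, where $\mu''$ is the part of (1) coming from $x>1/2$. The measure $\mu''$ is finite. Split $Q=Q'+Q''$ accordingly.

**Lemma.** *For every $k\ge1$,*
$$
\sum_{n\ge k}Q'(n,k)\le2\phi(k). \tag{4}
$$

*Proof.* The left side is $\int W_k\,d\mu'$, where $W_k=\#\{n\ge k:R_n<k\}$.

Under $P_{0,x}$ or $P_{1,x}$ with $x\le1/2$, condition on the marks of $1,\dots,k$. If $D_k=0$, then $W_k=0$. If $D_k>0$, some integer in $\{1,\dots,k\}$ is marked. Each later integer then increases $R$ by one exactly when it is unmarked. So $W_k$ is the number of further tosses needed to obtain $D_k$ unmarked integers. In both cases the conditional mean of $W_k$ is $D_k/(1-x)\le2D_k$.

At $K(i,j)$ with $i<j$, we have $W_k=D_k=\mathbf 1_{\{j\le k\}}$. Hence $\int W_k\,d\mu'\le2\int D_k\,d\mu'\le2\phi(k)$. ∎

## 3. Proof of Theorem 1

### The series converges

This is the standard Lyapunov argument, with a cutoff that makes the zero–one law unnecessary. For $m\ge2$ let $F(n)=\sum_{k=1}^n1/\phi(k\vee m)$. By (2), (3) and the monotonicity of $\phi$, we have $-LF(n)\ge\mathbf 1_{\{n\ge m\}}$. Since $N_n$ has nonincreasing paths,
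$$
t\,\mathbb P(N_n(t)\ge m)
\le\mathbb E\int_0^t-LF(N_n(v))\,dv
=F(n)-\mathbb EF(N_n(t))\le F(n).
$$
Letting $n\to\infty$ gives
$$
t\,\mathbb P(N(t)\ge m)\le\sum_{k\ge1}\frac1{\phi(k\vee m)}.
$$
The right side tends to $0$ as $m\to\infty$, by dominated convergence. Thus $N(t)<\infty$ almost surely.

### The series diverges

Fix $m\ge1$ and $t>0$. Let $u_n(v)=\mathbb P(N_n(v)\le m)$. As $n$ increases, $u_n(v)$ decreases from $u_0(v)=1$ to $u(v):=\mathbb P(N(v)\le m)$. So the numbers
$$
w_k=\int_0^t\bigl(u_{k-1}(v)-u_k(v)\bigr)\,dv
$$
are nonnegative, and
$$
\sum_{k\ge1}w_k=\int_0^t(1-u(v))\,dv\le t.
$$
For $n>m$ we have $u_n(0)=0$. Integrating Kolmogorov's backward equation, with the generator written as in (2), gives
$$
u_n(t)=A_n+B_n,\qquad
A_n=\sum_{k=1}^nQ'(n,k)w_k,\quad
B_n=\sum_{k=1}^nQ''(n,k)w_k. \tag{5}
$$

Divide $A_n$ by $\phi(n)$, sum over $n$, and exchange the summations. The monotonicity of $\phi$ and (4) give
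$$
\sum_{n>m}\frac{A_n}{\phi(n)}
\le\sum_{k\ge1}\frac{w_k}{\phi(k\vee2)}\sum_{n\ge k}Q'(n,k)
\le2t. \tag{6}
$$
Since $\sum1/\phi(n)=\infty$, it follows that $\liminf_n A_n=0$.

For $x<1$, infinitely many integers are unmarked almost surely, so $R_n\to\infty$. The measure $\mu''$ is finite, and its part with $x=1$ has mass $\theta$. Hence $Q''$ is bounded and $\lim_nQ''(n,k)\le\theta$ for each $k$. Dominated convergence gives $\lim_nB_n\le\theta\sum_kw_k$. Taking the lower limit in (5), we obtain
$$
u(t)\le\theta\int_0^t(1-u(v))\,dv. \tag{7}
$$

If $\theta=0$, this says that $u(t)=0$. In general, from every state $b\ge2$ the chain $N_n$ jumps into $\{0,1\}$ at rate at least $\theta$. Thus $1-u(v)\le e^{-\theta v}$ for all $v$. Inserting this in (7) gives the opposite inequality at time $t$, so
$$
\mathbb P(N(t)\le m)=u(t)=1-e^{-\theta t}.
$$
Letting $m\to\infty$ completes the proof. ∎

## 4. The classification theorem

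Write $i\sim j$ when $i$ and $j$ share a block. Call a measure on partitions of $\mathbb Z_+$ *exchangeable* if it is invariant under finite permutations fixing $0$. A *distinguished coagulation measure* is an exchangeable measure $\mu$ that gives no mass to the partition into singletons and satisfies $\mu(i\sim j)<\infty$ for all $i\ne j$.

Let $\mathrm{Coag}(\pi,\gamma)$ be the partition obtained by merging the blocks of $\pi$ according to $\gamma$, as in Section 2. A *distinguished coalescent* is a Markov process whose transition over time $t$ sends $\pi$ to $\mathrm{Coag}(\pi,\gamma_t)$, where $\gamma_t$ has an exchangeable law depending only on $t$. It has coagulation measure $\mu$ if its finite restrictions jump from $\pi$ to $\mathrm{Coag}(\pi,\gamma)$ at rate $\mu(d\gamma)$.

Let $\Delta$ be the set of nonnegative sequences $s=(s_0,s_1,\dots)$ with $s_1\ge s_2\ge\cdots$ and $\sum_i s_i\le1$. The *paintbox* law $\rho_s$ is defined as follows. Give $0$ the colour $0$. Independently, give each positive integer colour $i$ with probability $s_i$, and no colour with the remaining probability. The blocks are the colour classes and the uncoloured singletons. Put
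$$
h(s)=s_0+\sum_{i\ge1}s_i^2.
$$

**Theorem 2** (Foucart [5, §3.2]). *The distinguished coagulation measures are exactly the measures*
$$
\mu=c_0\kappa_0+c_1\kappa_1+\int_\Delta\rho_s\,\nu(ds), \tag{8}
$$
*where $c_0,c_1\in[0,\infty)$, $\nu(\{0\})=0$ and $\int h\,d\nu<\infty$. The triple $(c_0,c_1,\nu)$ is unique. Each such $\mu$ is the coagulation measure of a distinguished coalescent started from singletons, unique in law.*

As in [5], we use de Finetti's theorem: an exchangeable sequence in $[0,1]$ is conditionally i.i.d. given a random probability measure $\alpha$. By the Glivenko–Cantelli theorem, almost surely every value $y$ then occurs with limiting frequency $\alpha(\{y\})$. After normalisation, these facts apply under any finite measure.

The outline is that of [4, 5]. We replace their shifted measures by a restriction to invariant sets of finite mass, and their case analysis of the binary part by one averaging step.

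*Proof.* Let $\mu$ be a distinguished coagulation measure. Following Aldous [1], label the block of $0$ by $0$ and the other blocks by independent uniform variables on $[0,1]$. Let $X_j$ be the label of the block containing $j$. Under the resulting measure, still written $\mu$, the sequence $(X_j)_{j\ge1}$ is exchangeable. Almost everywhere, $i\sim j$ if and only if $X_i=X_j$.

*Frequencies.* For $i<j$, the restriction of $\mu$ to $\{i\sim j\}$ is finite, and under it $(X_l)_{l>j}$ is exchangeable. These countably many sets cover almost every partition. So, almost everywhere, every block has a limiting frequency.

Let $s(\gamma)\in\Delta$ list the frequency of the block of $0$, followed by the other frequencies in decreasing order. Apply Fatou's lemma to the proportion of $j\in\{1,\dots,n\}$ with $0\sim j$, and to the proportion of pairs in $\{1,\dots,n\}$ that share a block. This gives
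$$
\int h(s(\gamma))\,\mu(d\gamma)\le\mu(0\sim1)+\mu(1\sim2)<\infty.
$$
Let $\nu$ be the image under $s$ of the restriction of $\mu$ to $\{s\ne0\}$.

*The part $s\ne0$.* For $\varepsilon>0$, the set $\{h(s)>\varepsilon\}$ has finite measure and is invariant under finite permutations fixing $0$. On this set de Finetti's theorem applies to the whole sequence $(X_j)_{j\ge1}$. Given $\alpha$, the partition is a paintbox. Its parameter consists of $\alpha(\{0\})$ and the ranked masses of the other atoms, and so equals $s(\gamma)$. Letting $\varepsilon\downarrow0$ shows that the restriction of $\mu$ to $\{s\neq0\}$ is $\int\rho_s\,\nu(ds)$.

*The part $s=0$.* Take two different two-element sets $\{i,j\}$ and $\{k,l\}$. Their symmetric difference contains a nonzero integer, so we may name them so that $l\notin\{0,i,j\}$. The set $E=\{i\sim j,\ s=0\}$ has finite measure. By exchangeability, $\mu(E\cap\{k\sim l'\})$ is the same for all $l'\notin\{0,i,j,k\}$. Averaging over $l'$ and using bounded convergence,
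$$
\mu(E\cap\{k\sim l\})=\int_E(\text{frequency of the block of }k)\,d\mu=0.
$$
Thus almost every partition with $s=0$ has exactly one related pair, and so is some $K(i,j)$. Exchangeability now gives (8), with $c_0=\mu(\{K(0,1)\})$ and $c_1=\mu(\{K(1,2)\})$.

*Uniqueness.* By the law of large numbers, $\rho_s$ is carried by $\{\gamma:s(\gamma)=s\}$. The measures $\kappa_0$ and $\kappa_1$ are carried by $\{s=0\}$. Hence (8) forces the above values of $c_0$, $c_1$ and $\nu$.

*Converse.* We have $\rho_s(i\sim j)\le h(s)$ for $i\ne j$. For $s\ne0$, the law $\rho_s$ gives no mass to the partition into singletons. So (8) defines a distinguished coagulation measure.

The process is given by the usual Poisson construction [4]. Take a Poisson process of intensity $dt\otimes\mu$. In a bounded time interval, only finitely many of its partitions are nontrivial on $\{0,\dots,n\}$. Apply these in time order, by $\mathrm{Coag}$, to the singletons of $\{0,\dots,n\}$. The resulting chains are consistent in $n$ and define a process $\Pi$.

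Associativity of $\mathrm{Coag}$ gives $\Pi(v+t)=\mathrm{Coag}(\Pi(v),\gamma_t)$, where $\gamma_t$ is a copy of $\Pi(t)$ independent of the past up to time $v$. The rates of the finite chains are invariant under permutations fixing $0$, so $\Pi(t)$ is exchangeable. These rates also determine the law of $\Pi$. ∎

The argument of Section 3 extends to simultaneous collisions. The following is the distinguished version of [12, Propositions 32 and 33].

**Corollary 3.** *Let $\mu$ be as in (8), and put $\phi(n)=\int D_n\,d\mu$. Suppose that $\mu$-almost every partition has infinitely many blocks, and that $\nu(\sum_{i\ge0}s_i>1-\varepsilon)<\infty$ for some $\varepsilon\in(0,1)$. If $\sum_{n\ge2}1/\phi(n)<\infty$, then almost surely $N(t)<\infty$ for all $t>0$. Otherwise, almost surely $N(t)=\infty$ for all $t$.*

*Proof.* We may assume $\mu\ne0$, so that $\phi(2)>0$. Let $\mu''$ be the finite part of (8) coming from $\{\sum_i s_i>1-\varepsilon\}$. In every other paintbox, each integer is uncoloured with probability at least $\varepsilon$, and each uncoloured integer increases $R$ by one. The proof of the Lemma therefore gives (4) with $1/\varepsilon$ in place of $2$. By the first hypothesis, $Q''(n,k)\to0$ for each $k$. Section 3 now applies with $\theta=0$. ∎
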